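\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Exact Skyrme Dynamics and Degrees of Freedom\\[1mm]
of the Universal Lagrangian for\\[2mm]
Massive Yang-Mills Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{flushleft}
{\bf Abstract}
\end{flushleft}

Deguchi's universal Lagrangian depends on a constant $k$ and includes
the topologically massive Yang-Mills theory ($k=0$) and the
Freedman-Townsend model ($k=1$). Its classical dynamics is analyzed
exactly for every $k\neq1$ and every compact semisimple group $G$, on
an explicit open set of regular fields. There are $2\dim G$ degrees of
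freedom, against $3\dim G$ for $k=1$. Regular analytic solutions of a
family of Skyrme-type models lift to exact solutions, and there are
solitons of arbitrarily small energy. For $G=SU(2)$ every regular
solution is locally such a lift, and all the Skyrme-type models that
occur are given explicitly. If $G$ has a simple factor of rank at
least two, there are regular solutions at which the evolution
equations are not hyperbolic in any inertial frame.

\newpage

A gauge field in four dimensions can acquire a mass by coupling to an
antisymmetric tensor field, with no Higgs boson left over. In the
Abelian case the theory is free and its content is easily found. In
the non-Abelian case the interactions may change the constraints, so
the content cannot be read from the quadratic Lagrangian.

Two non-Abelian theories of this kind are well known. The
Freedman-Townsend model [1] can be rewritten exactly with scalar
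fields, and then becomes the non-Abelian St\"uckelberg formalism [2].
The topologically massive Yang-Mills theory (TMYMT) of Lahiri and of
Barcelos-Neto, Cabo and Silva [3] uses an auxiliary vector field
$\phi_\mu$. Deguchi [4] obtained them as the members $k=1$ and $k=0$
of one family $\cL_{(k)}$, and proposed the other members as new
massive Yang-Mills theories. He gave a scalar description only for
$k=1$, and left open the treatment of $\phi_\mu$.

Henneaux et al.\ [5] proved that the Abelian theory has no
power-counting renormalizable non-Abelian deformation with the same
fields and the same number of gauge symmetries, and Anco [6]
determined its geometrical deformations. These results do not describe
the dynamics of the TMYMT, which is not such a deformation. Indeed,
Ref.[5] remarks that the TMYMT may still be acceptable, although its
constraint brackets have varying rank.

The closest earlier work is the canonical analysis of the case $k=0$,
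$G=SU(N)$ by Harikumar, Lahiri and Sivakumar [7]. Without $\phi_\mu$
they found second-class constraints and a naive count of four
phase-space dimensions per generator, and they left open whether a
hidden reducibility restores the six dimensions of a massive vector
field. With $\phi_\mu$ they counted six.

In this paper we treat all $k\neq1$ and all compact semisimple $G$,
without expanding in the coupling constant. We first settle the count:
on regular fields it is four, with or without $\phi_\mu$. We then
extend the exact scalar description from $k=1$ to the other values of
$k$, where Skyrme-type models take the place of the St\"uckelberg
formalism. This gives exact solutions for every $G$ and all regular
solutions for $SU(2)$. Finally, we prove that hyperbolicity fails for
simple groups of higher rank, such as $SU(3)$.

Let $\g$ be the Lie algebra of $G$, let $n=\dim G$, and let
$\ip{\ }{\ }$ be a positive invariant inner product. We absorb the
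factor $iq$ of Ref.[4] into the fields, where $q\ne0$ is the coupling
constant, and omit the overall factor $q^{-2}$. With signature
$(+,-,-,-)$ and $m>0$, the Lagrangian is
\begin{align}
\cL_{(k)}&=\cL_{0}
+\frac m4\epsilon^{\mu\nu\rho\sigma}\ip{B_{\mu\nu}}{C_{\rho\sigma}}
-\frac12\epsilon^{\mu\nu\rho\sigma}
\ip{\phi_\mu}{[U_\nu,F_{\rho\sigma}-2kD_\rho U_\sigma]}\,,
\label{L}\\
\cL_{0}&=-\frac14\ip{F_{\mu\nu}}{F^{\mu\nu}}
+\frac12m^2\ip{U_\mu}{U^\mu}\,,\\
C_{\mu\nu}&=F_{\mu\nu}-D_\mu U_\nu+D_\nu U_\mu+k[U_\mu,U_\nu]\,.
\end{align}
Here $D_\mu=\partial_\mu+[A_\mu,\ ]$ has curvature $F_{\mu\nu}$. We
shall also use
\begin{equation}
\kappa=1-k\,,\quad V_\mu=A_\mu-U_\mu\,,\quad
\nabla_\mu=D_\mu-[U_\mu,\ ]\,,\quad
\cD_\mu=D_\mu-k[U_\mu,\ ]\,.
\end{equation}
Expanding the curvatures of $\nabla$ and $\cD$ gives
\begin{equation}
F^{\nabla}_{\mu\nu}=C_{\mu\nu}+\kappa[U_\mu,U_\nu]\,,\qquad
F^{\cD}_{\mu\nu}=\kappa F_{\mu\nu}+kC_{\mu\nu}\,.
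\label{curv}
\end{equation}
In the notation of differential forms, the Bianchi and Jacobi
identities give $DC=[U,F-kDU]$ and $[U,C]=[U,F-DU]$. Therefore
\begin{equation}
\cD C=\kappa\,[U,F]\,.
\label{bianchi}
\end{equation}

The formula for $DC$ shows that, up to a total derivative,
\begin{equation}
\cL_{(k)}=\cL_0+\frac12\ip{P^{\mu\nu}}{C_{\mu\nu}}\,,\qquad
P^{\mu\nu}\equiv\frac12\epsilon^{\mu\nu\rho\sigma}
(mB_{\rho\sigma}-2D_\rho\phi_\sigma)\,.
\label{LP}
\end{equation}
The field $P$ is proportional to the dual of the field $\widehat B$ of
Ref.[4]. The substitution $(B,\phi)\to(P,\phi)$ is local and has a
local inverse, and $\phi_\mu$ is absent from the resulting Lagrangian.
The vector gauge transformation
$\delta B_{\mu\nu}=D_\mu\Lambda_\nu-D_\nu\Lambda_\mu$,
$\delta\phi_\mu=m\Lambda_\mu$ fixes $P$ and shifts $\phi$ arbitrarily.
Thus the theories with and without $\phi_\mu$ have the same solutions
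modulo gauge transformations, and we work with $A$, $U$ and $P$.

Let $J^\nu=D_\mu F^{\mu\nu}$ and $K^\nu=m^2U^\nu$ be the variational
derivatives of $\cL_0$. The field equations are
\begin{equation}
C_{\mu\nu}=0\,,\qquad
\cA^\nu\equiv J^\nu-\nabla_\mu P^{\mu\nu}=0\,,\qquad
\cU^\nu\equiv K^\nu+\cD_\mu P^{\mu\nu}=0\,.
\label{eom}
\end{equation}
For arbitrary fields we have
\begin{gather}
\cA^\nu+\cU^\nu=J^\nu+K^\nu+\kappa[U_\mu,P^{\mu\nu}]\,,
\label{sum}\\
D_\nu\cA^\nu+[U_\nu,\cU^\nu]+\tfrac12[P^{\mu\nu},C_{\mu\nu}]=0\,,
\label{noether}
\end{gather}
the second identity being the expression of Yang-Mills gauge
invariance.

It is useful to look first at the Abelian limit. At first order about
$A=U=P=0$, Eqs.\eqref{eom} and \eqref{sum} say that $U$ is a Proca
field of mass $m$ with $dU=dA$. At second order, Eq.\eqref{bianchi}
requires this Proca field to satisfy $\kappa\,d[U,U]=0$. Consider two
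waves $U=eT\cos(\ell\cdot x)+e'T'\cos(\ell'\cdot x)$, with
$[T,T']\ne0$ and independent wave vectors. For $k\ne1$ the condition
becomes $\ell\wedge e\wedge e'=\ell'\wedge e\wedge e'=0$. It fails for
a head-on collision with orthogonal transverse polarizations. This
obstruction, which is in the spirit of Ref.[5], is the reason for
working with the exact equations. From now on we assume $k\neq1$.

The analysis rests on one matrix. Spatial indices $i,j,l$ are summed
with the Euclidean metric. For $u_1,u_2,u_3\in\g$, define a symmetric
operator on $\g\otimes\mathbb R^3$ by
\begin{equation}
\big(M(u_1,u_2,u_3)Z\big)_i=\epsilon_{ijl}[u_j,Z_l]\,.
\end{equation}
We call a field configuration {\it regular} where
$M\equiv M(U_1,U_2,U_3)$ is invertible. Three properties will be used.

(a) $M(u)$ is the map $Z\mapsto[u,Z]$ from one-forms to two-forms in
three dimensions. Its invertibility is therefore unaffected by an
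invertible linear recombination of the $u_i$.

(b) If some $Y\ne0$ commutes with two of the $u_i$, say $u_1$ and
$u_2$, then $M(u)$ annihilates $(0,0,Y)$. Hence, when $M(u)$ is
invertible, $Y\mapsto([u_1,Y],[u_2,Y])$ is injective, and by duality
$(w_1,w_2)\mapsto[u_1,w_1]+[u_2,w_2]$ is onto $\g$.

(c) Let $t_i$, with $[t_i,t_j]=\epsilon_{ijl}t_l$, span a principal
$su(2)$ subalgebra. By Kostant's results [8], the centralizer of each
$t_i$ is a Cartan subalgebra, and $\g$ is a sum of multiplets of
integer spins $j\geq1$. If $\g$ is simple, spin 1 occurs just once.
The operator $M(t_1,t_2,t_3)$ is minus the spin-orbit coupling of spin
$j$ to spin 1. Its eigenvalues are $-j$, $1$ and $j+1$, so it is
invertible.

For $SU(2)$ these properties show that regularity means linear
independence of $U_1,U_2,U_3$.

Let us now count the degrees of freedom. Put
\begin{equation}
E_i=F_{0i}\,,\quad b_i=\tfrac12\epsilon_{ijl}F_{jl}\,,\quad
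p_i=P^{0i}\,,\quad \lambda_i=\tfrac12\epsilon_{ijl}P^{jl}\,,\quad
\chi_i=\tfrac12\epsilon_{ijl}C_{jl}\,.
\end{equation}
Since $C_{0i}=\dot V_i-\nabla_iV_0-\kappa[U_0,U_i]$, the canonical
pairs of Eq.\eqref{LP} are $(A_i,E_i)$ and $(V_i,p_i)$. The field
$U_0$ is eliminated by its own equation, $m^2U_0=\cD_ip_i$. The fields
$A_0$ and $\lambda_i$ are multipliers for the constraints
$\mathcal G\equiv D_iE_i+\nabla_ip_i=0$ and $\chi_i=0$. On these
constraints the Hamiltonian is
\begin{equation}
H=\frac12\int d^3x\,
\big(|E_i|^2+|b_i|^2+m^2|U_i|^2+m^2|U_0|^2\big)\geq0\,.
\label{H}
\end{equation}
Define $N:\g\to\g\otimes\mathbb R^3$ by $(NY)_i=[b_i,Y]$. When
$C_{0i}=0$, the $(0jl)$ components of Eq.\eqref{bianchi} read
\begin{equation}
\cD_0\chi=-\kappa\psi\,,\qquad \psi\equiv ME+NU_0\,.
\label{psi}
\end{equation}
So $\psi=0$ is a further constraint. Our first result is the
following.

\medskip
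\noindent{\bf (I)} {\it On regular fields the constraints
$\mathcal G$, $\chi$, $\psi$ are complete and irreducible. The first
is first class and the other two are second class, so there are $2n$
degrees of freedom. Regular analytic data obeying the constraints have
a unique local analytic evolution in the gauge $A_0=0$. Such data
exist with $F_{\mu\nu}=0$ on the initial surface and with any
prescribed regular value of $U_\mu$ at a point.}
\medskip

To prove this, note that the $\chi_i$ depend only on $A$ and $V$, and
so commute with each other and with $M$ and $N$. Their variation is
$\delta\chi=\cD\times\delta V-\kappa M\delta A$. For
$\chi(\Lambda)=\int\ip{\Lambda_i}{\chi_i}$ it follows that
\begin{equation}
\{E,\chi(\Lambda)\}=\kappa M\Lambda\,,\qquad
\{p,\chi(\Lambda)\}=-\cD\times\Lambda\,.
\end{equation}
By Eq.\eqref{curv}, on $\chi=0$ the second formula gives
$m^2\{U_0,\chi(\Lambda)\}=-\kappa[b_i,\Lambda_i]=\kappa N^T\Lambda$.
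Consequently
\begin{equation}
\{\psi,\chi(\Lambda)\}=\kappa\Delta\Lambda\,,\qquad
\Delta\equiv M^2+m^{-2}NN^T\,.
\end{equation}
All derivatives of $\Lambda$ have cancelled, and $\Delta$ is positive
definite at regular points. If $W$ denotes the differential operator
$\{\psi,\psi\}$, the bracket matrix of $(\chi,\psi)$ has the local
inverse
\begin{equation}
\begin{pmatrix}0&-\kappa\Delta\\ \kappa\Delta&W\end{pmatrix}^{-1}
=\begin{pmatrix}
\kappa^{-2}\Delta^{-1}W\Delta^{-1}&\kappa^{-1}\Delta^{-1}\\
-\kappa^{-1}\Delta^{-1}&0\end{pmatrix}.
\end{equation}
Hence these $6n$ constraints are second class and satisfy no
reducibility relation. Conservation of $\psi$ fixes $\lambda$ and
gives no new constraint. The constraint $\mathcal G$ generates gauge
transformations, which preserve $H$ and the constraints. It is
irreducible because, by (b), no nonzero parameter leaves the $U_i$
fixed. The reduced phase space has $12n-6n-2n=4n$ dimensions per
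point. [\,An algebraic bracket similar to $\Delta$ was found by Dayi
in the three-dimensional Jackiw-Pi model [9].\,]

For the evolution we regard $U_0$ as an independent unknown. In the
gauge $A_0=0$ we take the equations
\begin{equation}
\begin{aligned}
\dot A_i&=E_i\,,\qquad \dot U_i=E_i+\cD_iU_0\,,\\
\dot E_i&=-(D\times b)_i-m^2U_i+\kappa[U_0,p_i]-\kappa(M\lambda)_i\,,\\
\dot U_0&=D_iU_i+\kappa m^{-2}\big([E_i,p_i]-N^T\lambda\big)\,,\\
\dot p_i&=(\cD\times\lambda)_i+m^2U_i+k[U_0,p_i]\,.
\end{aligned}
\label{evol}
\end{equation}
They express $C_{0i}=0$, $\cA^i=\cU^i=0$ and, modulo $\chi$,
$\cD_\nu\cU^\nu=0$. They give $\dot\psi=R-\kappa\Delta\lambda$, where
$R$ is a polynomial in
\begin{equation}
A,\ \partial A,\ \partial^2A;\qquad E,\ \partial E;\qquad
U_\mu,\ \partial U_\mu;\qquad p\,,
\label{jets}
\end{equation}
and $\partial$ denotes spatial derivatives. We set
$\lambda=\kappa^{-1}\Delta^{-1}R$. Equations \eqref{evol} and their
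spatial derivatives then form an analytic first-order system for the
quantities \eqref{jets}, solved for the time derivatives. The
Cauchy-Kovalevskaya theorem applies to it. By Eqs.\eqref{curv},
\eqref{noether} and \eqref{psi}, its solutions obey
\begin{equation}
\begin{gathered}
\dot\psi=0\,,\qquad \cD_0\chi=-\kappa\psi\,,\qquad
\cD_0\,\cU^0=-k[\chi_i,\lambda_i]\,,\\
\dot{\cA}^0=-[U_0,\cU^0]-[\lambda_i,\chi_i]\,,
\end{gathered}
\label{prop}
\end{equation}
where $\cA^0=\mathcal G$ and $\cU^0=m^2U_0-\cD_ip_i$. These are
homogeneous linear ordinary differential equations in time. The
constraints are therefore preserved, and all of Eqs.\eqref{eom} hold.

It remains to construct data with $U_\mu(0)=u_\mu$, where
$M(u_1,u_2,u_3)$ is invertible. Take
\begin{equation}
A_i=E_i=0\,,\qquad U_i=-k^{-1}g^{-1}\partial_ig\,,\qquad
g=\exp(-kx^iu_i)\,,
\label{data}
\end{equation}
with $U_i=u_i$ if $k=0$. Then $\chi=\psi=0$. For constant $p_1$ and
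$p_2$, the condition $\mathcal G=0$ is an ordinary differential
equation for $p_3$ along $x^3$, so $p_i(0)$ may be chosen freely. We
then have $m^2U_0=\kappa[U_i,p_i]$, which by (b) can take any value at
the origin. This completes the proof of (I). In particular, the hidden
reducibility considered in Ref.[7] does not occur on regular fields,
and by Eq.\eqref{LP} the field $\phi_\mu$ cannot raise the count to
six.

We next construct the scalar description. By a {\it target} we mean an
$n$-dimensional manifold $\Sigma$ with a $G$-connection $\bar A$ and a
$\g$-valued coframe $\bar U$ such that $C(\bar A,\bar U)=0$. A map $X$
from spacetime to $\Sigma$ defines fields
\begin{equation}
A_\mu=\bar A_I(X)\,\partial_\mu X^I\,,\qquad
U_\mu=\bar U_I(X)\,\partial_\mu X^I\,,
\label{pull}
\end{equation}
which satisfy $C=0$ identically. For these fields $\cL_0$ becomes the
Skyrme-type Lagrangian
\begin{align}
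\cL_X={}&\frac12m^2\ip{\bar U_I}{\bar U_J}\,
\partial_\mu X^I\partial^\mu X^J\nonumber\\
&-\frac14\ip{\bar F_{IJ}}{\bar F_{KL}}\,
\partial_\mu X^I\partial_\nu X^J\partial^\mu X^K\partial^\nu X^L\,.
\label{LX}
\end{align}
Inserting an ansatz in an action usually loses field equations. Here
the missing equations can all be solved for $P$.

\medskip
\noindent{\bf (II)} {\it Let the fields \eqref{pull} be regular.
Suppose that they are analytic, or that they are smooth and either
$U_0=0$ or $G=SU(2)$. Then they extend locally to a solution $(A,U,P)$
of Eqs.\eqref{eom} if and only if $X$ solves the Euler-Lagrange
equations of $\cL_X$. For $G=SU(2)$, every smooth regular solution of
Eqs.\eqref{eom} is locally of this form, up to a gauge
transformation.}
\medskip

For the proof, vary $X$ and put $w=\bar U_I\delta X^I$. Since $\bar U$
is a coframe, $w$ is an arbitrary $\g$-valued function. Up to a gauge
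transformation with parameter $\bar A_I\delta X^I$,
\begin{equation}
\delta A_\mu=\bar F_{IJ}\,\delta X^I\partial_\mu X^J\,,\qquad
\delta U_\mu=D_\mu w+(\bar D\bar U)_{IJ}\,\delta X^I\partial_\mu X^J\,.
\end{equation}
The variation preserves $C=0$. Hence, for {\it any} $P$, the variation
of $\int\cL_X$ equals
$\int(\ip{\cA^\mu}{\delta A_\mu}+\ip{\cU^\mu}{\delta U_\mu})$. The
equation for $X$ can thus be written
\begin{equation}
D_\mu\,\cU^\mu=S_\mu\cA^\mu+S'_\mu\,\cU^\mu\,,
\label{EL}
\end{equation}
with matrices $S_\mu$ and $S'_\mu$ depending on $X$ and $\partial X$.
This proves necessity.

Conversely, let $X$ solve its equation. It is enough to find $P$ with
$\cA^i=\cU^i=0$ everywhere and $\cA^0=\cU^0=0$ at $x^0=0$. Indeed,
Eqs.\eqref{noether} and \eqref{EL} then form a homogeneous linear
system of ordinary differential equations in $x^0$ for $\cA^0$ and
$\cU^0$, which must therefore vanish. By Eq.\eqref{sum}, the initial
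conditions are
\begin{equation}
\kappa[U_i,p_i]=J^0+K^0\,,\qquad \cD_ip_i=K^0\,.
\label{init}
\end{equation}
The first can be solved algebraically by (b). We may still add to
$p_i$ any $w_i$ with $[U_i,w_i]=0$. On this vector bundle the operator
$w\mapsto\cD_iw_i$ has surjective symbol. To see this, use (a) to take
the covector along $x^3$; by (b), any $w_3$ can be completed to an
allowed $w$. The operator composed with its formal adjoint is
therefore elliptic, hence locally solvable in both the smooth and the
analytic class. This solves Eqs.\eqref{init}.

The equations $\cA^i=\cU^i=0$ are equivalent to
\begin{equation}
\kappa(M\lambda)_i=J^i+K^i+\kappa[U_0,p_i]\,,\qquad
\cD_0p_i=(\cD\times\lambda)_i-K^i\,.
\label{lift}
\end{equation}
The first determines $\lambda$, and the second becomes a linear
first-order evolution equation for $p$. In the analytic case it is
solved by the Cauchy-Kovalevskaya theorem. If $U_0=0$, then $\lambda$
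does not depend on $p$, and we have only an ordinary differential
equation.

If $J$, $K$ and $P$ are treated as densities, this argument holds in
arbitrary coordinates, as does Eq.\eqref{psi}. For $SU(2)$, a regular
$U$ has a one-dimensional kernel transverse to the time slices. Choose
spatial coordinates $X^I$ that are constant along the integral curves
of this kernel. Then $U_0=0$, so the smooth case applies. Moreover,
for any regular solution written in these coordinates, $\psi=0$ gives
$ME=0$ and hence $E=0$. In the gauge $A_0=0$ this says $\dot A_I=0$,
and $C_{0I}=0$ then says $\dot U_I=0$. Thus $A$ and $U$ are pulled
back from the space of the $X^I$, on which they define a target. This
completes the proof of (II). The last step is the mechanism that
freezes the fields of the Husain-Kucha\v r model [10]; Barbero and
Villase\~nor noted that BF actions for that model resemble the TMYMT
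[11].

For $SU(2)$ all targets can be written down. Identify $\g$ with
$\mathbb R^3$ and the bracket with the vector product. Let $\beta_I$
be the magnetic field of $\bar V=\bar A-\bar U$. By Eq.\eqref{curv},
the target condition is
$\beta_I=\frac\kappa2\epsilon_{IJL}\bar U_J\times\bar U_L$. It says
that $\beta/\kappa$ is the cofactor matrix of $\bar U$, a relation
familiar from three-dimensional Yang-Mills theory [12]. It implies
$\kappa\det\beta=\kappa^4(\det\bar U)^2$, and taking cofactors again
gives
\begin{equation}
\bar U_I=\pm\frac{\epsilon_{IJL}\,\beta_J\times\beta_L}
{2\sqrt{\kappa\det\beta}}\,,\qquad \bar A=\bar V+\bar U\,.
\label{targets}
\end{equation}
Conversely, this formula defines a target for {\it every}
three-dimensional connection $\bar V$ with $\kappa\det\beta>0$.

On regular fields the $SU(2)$ theory thus consists of three scalars
with the Lagrangian \eqref{LX}. The target is fixed by the initial
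data, and $P$ is recovered afterwards from Eqs.\eqref{init} and
\eqref{lift}. This gives a check of (I). The data for $X$ are 6
functions of three variables. The connection $\bar V$, modulo gauge
and coordinate transformations, gives $9-3-3=3$, and the solutions of
Eqs.\eqref{init} give $9-6=3$. The total is $12=4n$.

For any $G$, the group itself provides targets. Let $\theta=g^{-1}dg$,
and take
\begin{equation}
\bar A=c\,\theta\,,\qquad \bar U=a\,\theta\,,\qquad
(c-a)(c-a-1)=\kappa a^2\,,\qquad a\neq0\,.
\label{round}
\end{equation}
The Maurer-Cartan equation and Eq.\eqref{curv} give $C=0$, and
\begin{equation}
\cL_X=\frac12m^2a^2\ip{\theta_\mu}{\theta^\mu}
-\frac14c^2(c-1)^2
\ip{[\theta_\mu,\theta_\nu]}{[\theta^\mu,\theta^\nu]}\,.
\label{skyrme}
\end{equation}
For $c\ne0,1$ this is the Skyrme model [13]. It is known that the
ansatz $A=c\,\theta$ turns the massive Yang-Mills action into the
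Skyrme action, so that massive Yang-Mills solutions of this form solve
the Skyrme equations [14]. For $k\neq1$, (II) supplies the opposite
implication, from Skyrme solutions to solutions of the gauge theory.

The Skyrmion lifts globally. It is the static field
$g=\exp(2f(r)\,x^it_i/r)$, where in suitable units
\begin{equation}
(r^2+2\sin^2\!f)f''+2rf'
+\sin2f\,\Big(f'^2-1-\frac{\sin^2\!f}{r^2}\Big)=0\,.
\end{equation}
This equation has a smooth, monotonically increasing, finite-energy
solution with $f(0)=0$, $f'(0)>0$ and $f(\infty)=\pi$ [15]. If $f'$
vanished at some $r>0$, monotonicity would give $f''=0$ and hence
$\sin2f=0$ there, and $f$ would be constant. The Jacobian, which is
proportional to $f'\sin^2\!f/r^2$, therefore vanishes nowhere. Take
the $t_i$ to be principal. The Skyrme equations are built from
derivatives and brackets of $\theta$ alone, so they remain satisfied
in $G$. By (a) and (c) the field is regular everywhere. Since
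$A_0=U_0=J^0=K^0=0$, Eqs.\eqref{init} and \eqref{lift} are solved on
all of spacetime by
\begin{equation}
\lambda=-\kappa^{-1}M^{-1}(D\times b+m^2U)\,,\qquad
p=x^0\,(\cD\times\lambda+m^2U)\,.
\end{equation}
The fields $A$ and $U$ are static, while $p$ is linear in time; no
decay condition is imposed on $P$. The energy \eqref{H} equals the
Skyrme energy, which by scaling is a positive constant times
$m|ac(c-1)|$. On the branch $c=a+\frac12(1-\sqrt{1+4\kappa a^2})$ of
Eq.\eqref{round}, this is of order $a^2$ as $a\to0$. Hence, for every
$G$ and every $k\ne1$, there are solitons of arbitrarily small
positive energy.

We finally turn to groups of higher rank. By the characteristic speeds
we mean those of the first-order system for the quantities
\eqref{jets}. Hyperbolicity, even in its weakest form, requires them
to be real.

\medskip
\noindent{\bf (III)} {\it If $\g$ has a simple ideal of rank at least
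two, there is a regular analytic solution with a point at which, in
every inertial frame, some characteristic speed is not real.}
\medskip

We first show that there are $u_\mu\in\g$ and a non-real number $z$
with
\begin{equation}
\det M(u_1,u_2,u_3)\ne0\,,\qquad \det M(u_1,u_2,u_3-zu_0)=0\,.
\label{pencil}
\end{equation}
We may assume that $\g$ is simple, since in the other ideals we can
take $u_i=t_i$ and $u_0=0$. Put $\Phi(Y)=\det M(t_1,t_2,Y)$, and
suppose that the claim is false. Then $\Phi$ has only real zeros on
every real line on which it is not identically zero. It follows that
$\log|\Phi|$ is concave along lines, away from the zeros.

Let $Q$ be a real irreducible factor of $\Phi$, of multiplicity $\nu$.
Intersecting with a generic real line gives a real point at which
$Q=0$, $dQ\neq0$ and no other factor vanishes. Near this point, the
second derivative of $\log|\Phi|$ in a unit direction $Y'$ tangent to
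a level set of $Q$ is
\begin{equation}
\nu\,Q''(Y',Y')/Q+O(1)\,.
\end{equation}
It is nonpositive on both sides of $Q=0$, so $Q''(Y',Y')=0$ for all
vectors tangent to this hypersurface. The hypersurface is thus locally
a hyperplane, and the irreducible polynomial $Q$ has degree one. We
conclude that $\Phi=\prod_rQ_r$, with real factors of degree one.

Conjugation by $\exp(\vartheta t_3)$ rotates $t_1$ and $t_2$, and a
spatial rotation undoes this. So $\Phi$ is invariant under this
connected group, which must preserve each hyperplane $Q_r=0$ and its
normal. Hence each $dQ_r$ vanishes on the components of nonzero weight
with respect to $t_3$. Now consider
\begin{equation}
\Omega(Y;\xi)=-\frac{d^2}{dz^2}
\log\big|\det M(t_i+z\xi_iY)\big|\,\Big|_{z=0}\,,\qquad
\xi\in\mathbb R^3 .
\end{equation}
It is quadratic in $Y$ and in $\xi$, and invariant under simultaneous
rotations of both. For $\xi=e_3$ it equals
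\begin{equation}
\Omega(Y;e_3)=\sum_r\Big(\frac{dQ_r(Y)}{Q_r(t_3)}\Big)^2 .
\label{squares}
\end{equation}
The product $\xi_i\xi_l$ contains spins 0 and 2, and each occurs once
in the tensor square of spin $j$. On a multiplet of spin $j$ we
therefore have
$\Omega=\alpha|\xi|^2|Y|^2+\gamma\,|[\xi_it_i,Y]|^2$ for some
constants $\alpha$ and $\gamma$. For $\xi=e_3$ and $Y$ of weight
$\pm h$, this is $(\alpha+\gamma h^2)|Y|^2$. If $j\geq2$, it vanishes
for both $h=1$ and $h=2$, so that $\alpha=\gamma=0$. By
Eq.\eqref{squares}, every $dQ_r$ then vanishes on the whole multiplet.

The only remaining multiplet is spanned by the $t_i$. Thus
$\Phi(Y)=\Phi(\sigma t_3)$, where $\sigma t_3$ is the orthogonal
projection of $Y$ on $t_3$. By (a) and (c), $\Phi(Y)\neq0$ whenever
$\sigma\ne0$.

Let $\mathfrak h$ be the Cartan subalgebra containing $t_1$. The
element $t_3=[t_1,t_2]$ is orthogonal to $\mathfrak h$, so one of the
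real root planes of $\mathfrak h$ contains a $Y$ with $\sigma\ne0$.
Since the rank is at least two, the corresponding root vanishes on a
nonzero element of $\mathfrak h$. This element commutes with both
$t_1$ and $Y$, and (b) gives $\Phi(Y)=0$. The contradiction proves
Eq.\eqref{pencil}.

By (I), there is a solution with $U_\mu=u_\mu$ and $F_{\mu\nu}=0$ at
the origin. Linearize Eqs.\eqref{evol} about it, and use $\delta\psi$
as an unknown in place of $\delta E$. The coefficients of
$\delta U_\mu$ in $\delta\psi$ are proportional to $E$ and $b$, and
vanish at the origin. There the principal part contains the closed
subsystem
\begin{equation}
\delta\dot\psi=0\,,\qquad
M\,\delta\dot A=[u_0,\partial\times\delta A]+\delta\psi\,.
\end{equation}
The principal symbol is therefore block triangular, and the speeds of
this subsystem are speeds of the whole system. For a dependence on
$x^3+sx^0$ with $s\ne0$, the condition is
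$\det M(u_1,u_2,u_3-u_0/s)=0$. It has the non-real solution $s=1/z$.

This argument applies in every frame in which $U$ is regular. By (a),
its conclusion can be stated covariantly: a covector $\zeta$ is
characteristic if the restriction of $U$ to $\ker\zeta$ gives a
singular $M$. Now replace $u_0$ by $\varepsilon u_0$, and consider the
frame with time covector proportional to $(1,v_i)$, where $|v|<1$.
Regularity in this frame means $\det M(u_i-\varepsilon v_iu_0)\neq0$,
which holds for all $v$ when $\varepsilon$ is small. The covector
$\zeta=(0,e_3)+\varepsilon s(1,v)$, $s\neq0$, is characteristic if
\begin{equation}
\det M\big(su_i-(\delta_{i3}+\varepsilon sv_i)u_0\big)=0\,.
\end{equation}
As $\varepsilon\to0$, this polynomial in $s$ converges, uniformly in
$v$, to one of the same degree with the root $1/z$. For a sufficiently
small $\varepsilon\neq0$ it has a non-real root for all $v$. This
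proves (III).

Non-real speeds persist under small changes of the data. They cannot
be attributed to the constraints or to the gauge: by Eqs.\eqref{prop}
violations of the constraints have zero speed, and the residual gauge
transformations are independent of time.

To summarize, the value $k=1$ is exceptional in the family
$\cL_{(k)}$. It gives the St\"uckelberg formalism, with $3n$ degrees
of freedom [1,4]. Every other value, including that of the TMYMT,
gives $2n$ degrees of freedom on regular fields and contains the
Skyrme model in the sense of (II). The proof of (II) used only the
gauge invariance of $\cL_0$. It therefore holds for any local
gauge-invariant $\cL_0(A,U)$, with $\cL_X$ its pull-back. In
particular, adding terms made of $F$, $U$ and their covariant
derivatives changes the scalar Lagrangian of the regular $SU(2)$
theory but does not change its scalar character.

These results are classical, and they concern regular fields. The set
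$\det M=0$, which contains the vacuum and the Abelian Proca waves, has
not been classified here, and we make no claim about unitarity or
renormalizability. Those questions would have to be studied with the
second-class constraints found above. For $SU(2)$, Eqs.\eqref{LX} and
\eqref{targets} provide variables in which to do so.

\newpage

\begin{center}
{\Large\bf References}
\end{center}

\begin{enumerate}

\item
D. Z. Freedman and P. K. Townsend, Nucl. Phys. {\bf B177}, 282 (1981).

\item
T. Kunimasa and T. Got\={o}, Prog. Theor. Phys. {\bf 37}, 452 (1967).

\item
A. Lahiri, ``Generating vector boson masses'', hep-th/9301060;
J. Barcelos-Neto, A. Cabo and M. B. D. Silva, Z. Phys. {\bf C72}, 345
(1996).

\item
S. Deguchi, ``A universal Lagrangian for massive Yang-Mills theories
without Higgs bosons'', hep-th/9903135.

\item
M. Henneaux, V. E. R. Lemes, C. A. G. Sasaki, S. P. Sorella,
O. S. Ventura and L. C. Q. Vilar, Phys. Lett. {\bf B410}, 195 (1997).

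\item
S. C. Anco, ``Gauge theories of Yang-Mills vector fields coupled to
antisymmetric tensor fields'', math-ph/0209051.

\item
E. Harikumar, A. Lahiri and M. Sivakumar, Phys. Rev. {\bf D63}, 105020
(2001), hep-th/0102013.

\item
B. Kostant, Amer. J. Math. {\bf 81}, 973 (1959).

\item
\"O. F. Dayi, Mod. Phys. Lett. {\bf A13}, 1969 (1998).

\item
V. Husain and K. V. Kucha\v r, Phys. Rev. {\bf D42}, 4070 (1990).

\item
J. F. Barbero G. and E. J. S. Villase\~nor, ``BF actions for the
Husain-Kucha\v r model'', gr-qc/0012040.

\item
F. A. Lunev, Phys. Lett. {\bf B295}, 99 (1992);
D. Z. Freedman and R. R. Khuri, {\it ibid}. {\bf B329}, 263 (1994).

\item
T. H. R. Skyrme, Proc. Roy. Soc. Lond. {\bf A260}, 127 (1961).

\item
M. Ipinza and P. Salgado-Rebolledo, ``Gravitating meron-like
topological solitons in massive Yang-Mills theory and the
Einstein-Skyrme model'', arXiv:2005.04920.

\item
J. B. McLeod and W. C. Troy, Proc. Roy. Soc. Edinburgh {\bf A118}, 271
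(1991); M. Creek, R. Donninger, W. Schlag and S. Snelson, ``Linear
stability of the Skyrmion'', arXiv:1603.03662.

\end{enumerate}

\end{document}
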